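\documentclass{amsart}
\usepackage{amssymb}
\usepackage{eucal}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bbX}{\mathbb{X}}
\newcommand{\bbY}{\mathbb{Y}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\CGTop}{\mathsf{CGTop}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Isom}{\operatorname{Isom}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\sst}{\rightrightarrows}

\begin{document}

\title{Mapping stacks and weighted cocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
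We give a short proof of Noohi's theorem that the mapping stack $\Map(\Y,\X)$ of two topological stacks is topological when $\Y$ is presented by a compact groupoid, and paratopological when $\Y$ is presented by a locally compact one. Both statements follow from one construction: \v{C}ech cocycles, together with functions cutting out their covers, form a subspace of a product of ordinary mapping spaces. The proof needs no theory of classifying spaces, fibrant groupoids or limits of paratopological stacks. Over compactly generated spaces with no separation axiom, it also shows that local compactness can be omitted.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The morphisms between two topological stacks $\Y$ and $\X$ form a stack $\Map(\Y,\X)$, and one would like to present it by a topological groupoid. The aim of this note is to prove the basic result on this question by a direct argument; see Theorems \ref{T:compact} and \ref{T:loccompact}.

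\begin{thm}\label{T:1}
Let $\X$ and $\Y$ be topological stacks, and let $[Y_1\sst Y_0]$ be a presentation of $\Y$.
\begin{itemize}
\item[$\mathbf{i.}$] If $Y_0$ is compact, then $\Map(\Y,\X)$ is topological.
\item[$\mathbf{ii.}$] If $Y_0$ is locally compact, then $\Map(\Y,\X)$ is paratopological (Definition \ref{D:paratop}). Here it suffices that $\X$ be paratopological.
\end{itemize}
\end{thm}

The theorem is due to Noohi (\cite{Mapping}, Theorems 1.1, 4.2 and 4.4), who imposed on $Y_1$ the same condition as on $Y_0$. Loop stacks had been treated earlier by Lupercio and Uribe \cite{LuUr}, and orbifolds by Chen \cite{Chen}. Noohi proves ($\mathbf{i}$) by using finite limits to reduce to the case where $\Y$ is a space, and then taking a disjoint union of spaces of cocycles, one for each finite cover. He deduces ($\mathbf{ii}$) in five steps, which rest on the closure of paratopological stacks under finite limits and infinite products, proved in \cite{Homotopytype}.

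The closest work to ours is that of Carchedi (\cite{Carchedi}, $\S$2.2), who removed the condition on $Y_1$ for topological $\X$. For ($\mathbf{i}$) he adapts Noohi's atlas. For ($\mathbf{ii}$) he uses a different one, built from the fibrant replacement of Gepner and Henriques \cite{GeHe}. This requires the universal bundle over the fat realization of a groupoid, its gauge groupoid, and the theorem that maps from paracompact groupoids to the latter can be made strict. In both parts he quotes the representability of the diagonal from \cite{Mapping}.

Our proof lets the cover vary along with the cocycle. A countable cover by cozero sets is given by a sequence of functions, and a map defined on a cozero set extends to a map into a cone. A cocycle together with its cover is thus a list of globally defined maps satisfying pointwise conditions, and the exponential law makes such lists into a space $R$ (Proposition \ref{P:atlas}). It remains to produce countable covers, which takes a few lines in each of the two cases. The diagonal is handled by the same use of the exponential law (Lemma \ref{L:diagonal}). We assume only the dictionary between groupoids and stacks, and elementary point-set topology.

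Several ingredients are borrowed. The use of spaces of cocycles, of the tube lemma in ($\mathbf{i}$), and of disjoint unions of compact sets in ($\mathbf{ii}$) comes from \cite{Mapping} and \cite{Carchedi}. The weights, the topology of the cone and Lemma \ref{L:countable} come from Milnor's construction of universal bundles (\cite{Milnor}; \cite{Husemoller}, Chapter 4). Indeed, when $\Y$ is a point, $R$ is a variant of the Haefliger--Milnor classifying space (\cite{Homotopytype}, $\S$4.1). The simplification is that $R$ can be written down at once for any $\Y$, that it serves for both parts of the theorem, and that its definition is all one needs to know about it.

Carchedi points out that the proof of ($\mathbf{i}$) in \cite{Mapping} appears to need compact spaces to be Hausdorff. In $\S$\ref{S:NonHausdorff}, which is not needed for Theorem \ref{T:1}, we cover the non-Hausdorff reading as well, and obtain more.

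\begin{thm}\label{T:2}
Work over compactly generated spaces with no separation axiom. Then $\Map(\Y,\X)$ is paratopological for all topological stacks $\X$ and $\Y$. It is topological if $\Y$ has a presentation with $Y_0$ quasi-compact.
\end{thm}

\bigskip
\noindent{\bf Conventions.} A {\em space} is an object of the category $\CGTop$ of compactly generated spaces, and stacks are taken over $\CGTop$ with its open covers. Up to the end of $\S$\ref{S:Mapping}, the reader may require spaces to be Hausdorff \cite{Steenrod}, or weak Hausdorff, or impose no separation axiom \cite{Vogt}. Products, subspaces and mapping spaces are formed in $\CGTop$, so maps $T\times Y\to Z$ correspond to maps $T\to\Map(Y,Z)$. The words compact, locally compact and paracompact include the Hausdorff axiom. A product with a compact factor carries the ordinary product topology. In a groupoid, $s$ and $t$ are the source and target maps, and $ab$ is defined when $t(a)=s(b)$.

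\section{Stacks, cocycles and covers}\label{S:Prelim}

In this section we fix terminology and recall two standard tools.

\subsection{Topological and paratopological stacks}

Let $X_0\to\X$ be a morphism from a space to a stack. A morphism $Z\to\X$ {\bf lifts} to $X_0$ if it factors through $X_0$ up to 2-isomorphism. We call $X_0\to\X$ an {\bf epimorphism} if every morphism from a space to $\X$ lifts locally to $X_0$.

A stack is {\bf topological} if it is the quotient stack of a topological groupoid. Equivalently, its diagonal is representable and it receives an epimorphism from a space $X_0$, called an {\bf atlas}. It is then presented by $[X_0\times_{\X}X_0\sst X_0]$; see \cite{Foundations}, where such stacks are called pretopological.

\begin{defn}[\cite{Homotopytype}, Definition 9.1]\label{D:paratop}
A stack $\X$ is {\bf paratopological} if:
\begin{itemize}
\item[$\mathbf{A1.}$] its diagonal is representable;
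\item[$\mathbf{A2.}$] there is a space $X_0$ over $\X$ to which every morphism from a paracompact space to $\X$ lifts locally.
\end{itemize}
\end{defn}

\subsection{Cocycles}\label{SS:cocycles}

Suppose that $\X$ has representable diagonal, and let $X_0\to\X$ be any morphism from a space. Put $X_1=X_0\times_{\X}X_0$ and $\bbX=[X_1\sst X_0]$.

Let $\bbH=[H_1\sst H_0]$ be a topological groupoid with quotient stack $\cH$, and let $\{U_i\}$ be an open cover of $H_0$. Put
$$U_{ij}=s^{-1}(U_i)\cap t^{-1}(U_j)\cong U_i\times_{\cH}U_j.$$
A {\bf cocycle} on this cover is a family of continuous maps $g_{ij}\colon U_{ij}\to X_1$ such that, for all composable $a\in U_{ij}$ and $b\in U_{jk}$, the left side of
\begin{equation}\label{E:cocycle}
g_{ij}(a)\,g_{jk}(b)=g_{ik}(ab)
\end{equation}
is defined and the equation holds. This is the same as a groupoid morphism from $[\coprod U_{ij}\sst\coprod U_i]$ to $\bbX$, the map on objects being determined by the identity arrows.

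The groupoid $[\coprod U_{ij}\sst\coprod U_i]$ presents $\cH$. Hence a cocycle induces a morphism $\cH\to\X$, compatibly with pull-back along groupoid morphisms $\bbH'\to\bbH$. Conversely, if the restriction of $f\colon\cH\to\X$ to each $U_i$ lifts to $X_0$, then a choice of lifts gives maps $U_i\times_{\cH}U_j\to X_0\times_{\X}X_0$. These form a cocycle which induces $f$ up to 2-isomorphism.

\subsection{Countable covers}

The next lemma is classical (\cite{Husemoller}, Chapter 4, $\S$12). We include its proof.

\begin{lem}\label{L:countable}
Given an open cover of a paracompact space $Z$, there are continuous functions $\rho_n\colon Z\to[0,1]$, $n\in\N=\{1,2,\dots\}$, with no common zero, such that each $\{\rho_n>0\}$ is a disjoint union of open sets contained in members of the cover.
\end{lem}

\begin{proof}
Take a locally finite partition of unity $\{\varphi_\alpha\}$ subordinate to the cover. Let $\lambda_n(z)$ be the $n$-th largest of the numbers $\varphi_\alpha(z)$, counted with multiplicity and padded with zeros. By local finiteness, $\lambda_n$ is continuous. Put $\rho_n=\lambda_n-\lambda_{n+1}$, so that $\sum\rho_n=\lambda_1>0$. The set $\{\rho_n>0\}$ is the disjoint union, over all sets $A$ of $n$ indices, of the open sets
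$$\Big\{\min_{\alpha\in A}\varphi_\alpha>\max_{\beta\notin A}\varphi_\beta\Big\},$$
where an empty maximum is $0$. Such a set lies in $\{\varphi_\alpha>0\}$ for any $\alpha\in A$.
\end{proof}

\section{The diagonal of a mapping stack}\label{S:Diagonal}

The {\bf mapping stack} $\Map(\Y,\X)$ assigns to a space $T$ the groupoid $\Hom(T\times\Y,\X)$. We use the same letter for a morphism $T\to\Map(\Y,\X)$ and for the corresponding morphism $T\times\Y\to\X$.

From now on, $\Y$ is a topological stack with presentation $\bbY=[Y_1\sst Y_0]$. Then $T\times\Y$ is presented by $T\times\bbY=[T\times Y_1\sst T\times Y_0]$. The statement below is Lemma 4.1 of \cite{Mapping}; we prove it directly.

\begin{lem}\label{L:diagonal}
If $\X$ has representable diagonal, then so does $\Map(\Y,\X)$.
\end{lem}

\begin{proof}
Let $f,f'\colon T\times\Y\to\X$. We must represent the functor $\Isom(f,f')$ which sends a space $S$ to the set of pairs consisting of a map $h\colon S\to T$ and a 2-isomorphism $h^*f\Rightarrow h^*f'$. By hypothesis, the isomorphisms between the restrictions of $f$ and $f'$ to $T\times Y_0$ are represented by a space $E\to T\times Y_0$.

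By descent along $S\times Y_0\to S\times\Y$, a 2-isomorphism $h^*f\Rightarrow h^*f'$ is a map $\sigma\colon S\times Y_0\to E$, lying over $h\times\id$, whose two pull-backs to $S\times Y_1$ give the same isomorphism. Since isomorphisms in $\X$ are represented by spaces, their equality can be tested at points. So $(h,\sigma)$ satisfies these conditions if and only if its restriction to each point of $S$ does. By the exponential law, $\Isom(f,f')$ is therefore represented by the subspace of $T\times\Map(Y_0,E)$ consisting of the pairs which satisfy them with $S$ a point.
\end{proof}

\section{An atlas for the mapping stack}\label{S:Mapping}

In this section we construct the space $R$ and prove Theorem \ref{T:1}. Let $X_0\to\X$ and $X_1$ be as in $\S$\ref{SS:cocycles}. Given $f\colon T\times\Y\to\X$, call an open set $U\subseteq T\times Y_0$ {\bf good} if $f|_U$ lifts to $X_0$. Open subsets of good sets are good, and so are disjoint unions of good sets.

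\begin{prop}\label{P:atlas}
There is a space $R$ and a morphism $R\to\Map(\Y,\X)$ with the following property. A morphism $f\colon T\to\Map(\Y,\X)$ lifts to $R$ whenever there are continuous functions $\rho_i\colon T\times Y_0\to[0,1]$, $i\in\N$, with no common zero, such that every $\{\rho_i>0\}$ is good.
\end{prop}

\begin{proof}
Define a {\bf weighted cocycle} on $T\times\bbY$ to be a sequence of continuous functions $\rho_i\colon T\times Y_0\to[0,1]$ with no common zero, together with a cocycle $\{g_{ij}\}$ on the cover by the sets $U_i=\{\rho_i>0\}$. We show that weighted cocycles are represented by a space.

Let $C=\{0\}\sqcup\big((0,1]\times X_1\big)$ be the cone on $X_1$, with its height function $C\to[0,1]$. Give it the topology generated by the open subsets of $(0,1]\times X_1$ and the sets $\{\text{height}<\varepsilon\}$, and pass to the associated compactly generated topology. The height separates $0$ from all other points, so $C$ is (weak) Hausdorff if $X_1$ is. By construction, a continuous map from a space $Z$ to $C$ is the same as a continuous function $r\colon Z\to[0,1]$ together with a continuous map $\{r>0\}\to X_1$.

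The domain of $g_{ij}$ is the set where $\rho_i(x,s(a))\,\rho_j(x,t(a))>0$. A weighted cocycle is thus the same as a family of continuous maps
$$\rho_i\colon T\times Y_0\to[0,1],\qquad \gamma_{ij}\colon T\times Y_1\to C\qquad(i,j\in\N)$$
such that, for each $x\in T$:
\begin{itemize}
\item[$\mathbf{1.}$] the functions $\rho_i(x,-)$ have no common zero;
\item[$\mathbf{2.}$] $\gamma_{ij}(x,a)$ has height $\rho_i(x,s(a))\,\rho_j(x,t(a))$ for all $a\in Y_1$;
\item[$\mathbf{3.}$] the $X_1$-components of the maps $\gamma_{ij}(x,-)$ satisfy \eqref{E:cocycle}.
\end{itemize}
Let
$$R\subseteq\Map(Y_0,[0,1])^{\N}\times\Map(Y_1,C)^{\N\times\N}$$
be the subspace of families which satisfy these conditions with $T$ a point. By the exponential law, maps $T\to R$ correspond to weighted cocycles on $T\times\bbY$, naturally in $T$.

The identity of $R$ gives a universal weighted cocycle on $R\times\bbY$, hence a morphism $R\to\Map(\Y,\X)$. If $f$ and $\rho_i$ are as in the statement, then by $\S$\ref{SS:cocycles} some weighted cocycle on $T\times\bbY$ induces $f$. It is the pull-back of the universal one along a map $T\to R$, and this map lifts $f$.
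\end{proof}

\begin{thm}\label{T:compact}
If $\X$ is topological and $Y_0$ is compact, then $\Map(\Y,\X)$ is topological.
\end{thm}

\begin{proof}
Take $X_0\to\X$ to be an atlas. By Lemma \ref{L:diagonal}, it suffices to show that $R\to\Map(\Y,\X)$ is an epimorphism. Let $f\colon T\to\Map(\Y,\X)$ and $x\in T$. By Urysohn's lemma, each point of $\{x\}\times Y_0$ has a good neighborhood of the form $W\times\{\theta>0\}$, with $\theta\colon Y_0\to[0,1]$ continuous. Finitely many of these, given by $(W_1,\theta_1),\dots,(W_m,\theta_m)$, cover $\{x\}\times Y_0$. Put $\rho_i(x',y)=\theta_i(y)$ for $i\le m$, and $\rho_i=0$ for $i>m$. By Proposition \ref{P:atlas}, $f$ lifts to $R$ over the neighborhood $W_1\cap\dots\cap W_m$ of $x$.
\end{proof}

\begin{thm}\label{T:loccompact}
If $\X$ is paratopological and $Y_0$ is locally compact, then $\Map(\Y,\X)$ is paratopological.
\end{thm}

\begin{proof}
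Condition $\mathbf{A1}$ is Lemma \ref{L:diagonal}. For $\mathbf{A2}$, choose compact subsets of $Y_0$ whose interiors cover it. Their disjoint union is again an atlas of $\Y$, so we may assume that $Y_0$ is a disjoint union of compact spaces. Take $X_0\to\X$ as in $\mathbf{A2}$, and let $f\colon T\to\Map(\Y,\X)$ with $T$ paracompact. The product of a paracompact space and a compact space is paracompact, so $T\times Y_0$ is paracompact. It is therefore covered by good sets. Applied to this cover, Lemma \ref{L:countable} gives functions $\rho_i$ as in Proposition \ref{P:atlas}, and $f$ lifts to $R$.
\end{proof}

This completes the proof of Theorem \ref{T:1}.

\begin{rem}
As in \cite{Mapping}, it follows that $\Map(\Y,\X)$ has a classifying space, because every paratopological stack has one (\cite{Homotopytype}, Proposition 9.4).
\end{rem}

\section{A variant: spaces with no separation axiom}\label{S:NonHausdorff}

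In this section $\CGTop$ consists of all compactly generated spaces, Hausdorff or not. The weights served to keep $R$ Hausdorff, and they can now be replaced by characteristic functions. The device of representing partial maps with open domain by adjoining a point appears in \cite{AbBr}.

\begin{proof}[Proof of Theorem \ref{T:2}]
The diagonal is representable by Lemma \ref{L:diagonal}. Let $X_0\to\X$ be an atlas, so that good sets cover $T\times Y_0$ for every $f\colon T\to\Map(\Y,\X)$.

In the proof of Proposition \ref{P:atlas}, replace $\N$ by the set $I=Y_0\times\N$, and $[0,1]$ by the Sierpi\'nski space $\{0,1\}$ with open point $1$. Replace $C$ by the compactly generated space associated to $\{0\}\sqcup X_1$, where the proper open subsets are the open subsets of $X_1$, and give the points of $X_1$ height $1$. A map $Z\to\{0,1\}$ is now an open subset of $Z$, and a map $Z\to C$ is an open subset together with a map from it to $X_1$. The same proof gives $R\to\Map(\Y,\X)$ such that $f$ lifts to $R$ whenever $T\times Y_0$ has a cover by good sets indexed by $I$.

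Suppose that $T$ is paracompact, and fix $y\in Y_0$. The slices $\{x\mid(x,y)\in U\}$ of the good sets $U$ form an open cover of $T$. By Lemma \ref{L:countable}, $T=\bigcup_n T_n$, where each $T_n$ is a disjoint union of open sets $W$ such that $W\times\{y\}$ lies in a good set $U_W$. The union
$$U_{y,n}=\bigcup_{W}\big(U_W\cap(W\times Y_0)\big)$$
over the pieces $W$ of $T_n$ is disjoint, hence good, and it contains $T_n\times\{y\}$. The sets $U_{y,n}$ cover $T\times Y_0$, so $f$ lifts to $R$. This proves the first assertion.

Now suppose that $Y_0$ is quasi-compact and $T$ is arbitrary. Given $x\in T$, cover $\{x\}\times Y_0$ by finitely many good sets, and let $F$ be the complement of their union. The image of $F$ in $T$ is closed. Indeed, this can be tested after pulling back along maps $K\to T$ with $K$ compact; then $K\times Y_0$ has the ordinary product topology, so its projection to $K$ is closed. The complement $W$ of the image of $F$ is thus an open neighborhood of $x$, and finitely many good sets cover $W\times Y_0$. After padding this cover with empty sets, we see that $f|_W$ lifts to $R$. Hence $R$ is an atlas.
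\end{proof}

\end{document}
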